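# Global solutions of a parabolic moving-boundary problem in every dimension by Wasserstein minimizing movements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Portegies and Peletier solved a model of crystal dissolution and precipitation as a Wasserstein gradient flow, in one space dimension and for an affine rate law. We treat every dimension $d\ge2$ and every increasing Lipschitz rate. We couple the Wasserstein time step to the boundary term of Almgren, Taylor and Wang, and prove that the scheme converges along subsequences to a global weak solution. The data need not be small or symmetric, and dissolution and precipitation may occur together. For undersaturated data we prove that the interface is sharp and obeys the kinetic law almost everywhere, through corners and changes of topology, until saturation is reached somewhere. For slow reactions in a periodic container with enough solvent, this holds for all time. The main tool is a De Giorgi estimate for the scheme that requires no regularity of the fluid region.

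## 1 Introduction

### 1.1 Wasserstein formulations of moving-boundary problems

Diffusion equations can be solved by iterated minimization in the Wasserstein distance [JKO]. Moving interfaces have a variational time discretization of their own [ATW, LS]. A substance that diffuses in a domain and also moves its boundary calls for both.

Portegies and Peletier [PP] studied such a problem on an interval. By attaching point masses to the end points, they described both processes with one Wasserstein distance and obtained existence, uniqueness and contraction. Their construction needs one space dimension and an affine rate, and they leave higher dimensions as a challenge. This paper takes up the existence part of that challenge.

### 1.2 Crystal dissolution and precipitation

Let $X$ be $\mathbb R^d$ or a flat torus, with $d\ge2$. The unknowns are the fluid region $\Omega(t)\subset X$ and the water fraction $\rho$ in it. With $v_n$ the outward normal velocity, they satisfy
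$$
\partial_t\rho=\Delta\rho\ \text{ in }\Omega(t),\qquad \partial_n\rho=-\rho v_n\ \text{ and }\ v_n=f(\rho)\ \text{ on }\partial\Omega(t). \tag{1.1}
$$
There is no diffusion in the solid and no surface tension. Throughout we assume:

- $f$ is a Lipschitz increasing bijection of $\mathbb R$, and $f(\alpha)=0$ for some $\alpha>0$;
- $\Omega_0$ is nonempty, bounded and open, with $|\partial\Omega_0|=0$;
- $\rho_0:\Omega_0\to[a,b]$ is measurable, where $0<a\le\alpha\le b$.

The crystal dissolves where $\rho>\alpha$ and grows where $\rho<\alpha$. We write
$$
f^\pm=\max\{\pm f,0\},\qquad M=\max\{f(b),-f(a)\},\qquad m=\int_{\Omega_0}\rho_0 .
$$

### 1.3 A Lyapunov functional and a time discretization

For smooth solutions, the energy $E(\Omega,\rho)=\int_\Omega(\rho\log\rho+\alpha)$ satisfies
$$
\frac{dE}{dt}=-\int_\Omega\frac{|\nabla\rho|^2}{\rho}-\int_{\partial\Omega}\bigl(f^{-1}(v_n)-\alpha\bigr)v_n .
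$$
For $f(\rho)=(\rho-\alpha)/\beta$ the boundary term is $\beta\int v_n^2$. When $d\ge2$, the geodesic distance that this term induces on hypersurfaces vanishes [MM]. We therefore discretize the term directly.

Fix $h>0$ and put $t_k=kh$. Given $(\Omega_{k-1},\rho_{k-1})$, let
$$
\operatorname{sd}_k=\operatorname{dist}(\cdot,\Omega_{k-1})-\operatorname{dist}(\cdot,X\setminus\Omega_{k-1}),\qquad A_k=f^{-1}(\operatorname{sd}_k/h),
$$
with $\operatorname{sd}_k=-1$ if $\Omega_{k-1}=X$. Let $(\Omega_k,\rho_k)$ minimize
$$
I_k(\Omega,\rho)=E(\Omega,\rho)+\frac1{2h}W_2^2\bigl(\rho1_\Omega,\rho_{k-1}1_{\Omega_{k-1}}\bigr)+\int_{\Omega\triangle\Omega_{k-1}}|A_k-\alpha| \tag{1.2}
$$
among bounded measurable sets $\Omega$ and densities $\rho\ge0$ on $\Omega$ of mass $m$. For the affine rate, the last term is $\frac\beta h\int_{\Omega\triangle\Omega_{k-1}}\operatorname{dist}(x,\partial\Omega_{k-1})\,dx$, as in [ATW, LS]. Lemma 2.1 provides an open representative of $\Omega_k$, which we always use. We set $(\Omega^h,\rho^h)=(\Omega_k,\rho_k)$ on $(t_{k-1},t_k]$.

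### 1.4 Weak solutions

The energy does not control the area of the interface. In a limit, fine corrugations could therefore make the interface move faster than (1.1) allows. We split the kinetic law into a lower and an upper bound on the speed.

Let $\theta$ denote the fluid fraction. It is convenient to set $\rho=\alpha$ outside the fluid, so that the water density is $\theta\rho$.

**Definition 1.1** (weak solutions). Consider functions $0\le\theta\le1$ and $a\le\rho\le b$ on $(0,\infty)\times X$, and a vector field $J\in L^2((0,\infty)\times X)$. Suppose that $\rho=\alpha$ a.e. on $\{\theta<1\}$ and $J=0$ a.e. on $\{\rho=\alpha\}$. We call $(\theta,\rho,J)$ a *weak solution* if the following hold.

1. For all $\xi\in C_c^\infty([0,\infty)\times X)$,
$$
\iint(\theta\rho\,\partial_t\xi-J\cdot\nabla\xi)=-\int_{\Omega_0}\rho_0\,\xi(0,\cdot).
$$
2. There are finite measures $\mu^\pm\ge0$ on $(0,\infty)\times X$ with $\partial_t\theta=\mu^+-\mu^-$. The measure $\mu^\pm$ vanishes on every open set where $f^\pm(\rho)=0$ a.e. Moreover,
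$$
|\nabla\phi(\rho)-\phi'(\rho)J|\le\mu^\pm \tag{1.3}
$$
as measures, for every $\phi\in C^1(\mathbb R)$ that vanishes near $\alpha$ and satisfies $|\phi|\le f^\pm$.
3. There are closed sets $F^\pm\subset[0,\infty)\times X$, with time slices $F_0^+=\overline{\Omega_0}$ and $F_0^-=X\setminus\Omega_0$, such that $\theta=0$ a.e. outside $F^+$ and $\theta=1$ a.e. outside $F^-$. If $f^\pm(\rho)\le c$ a.e. in $(s,t)\times B_r(x)$, then
$$
F_s^\pm\cap B_r(x)=\emptyset\quad\Longrightarrow\quad F_t^\pm\cap B_{r-c(t-s)}(x)=\emptyset .
$$

**Remark 1.2.** The field $J$ is the approximate gradient of $\rho$. Indeed, by (1.3), $\phi(\rho(t))\in BV$ for a.e. $t$. On $\{\rho\ne\alpha\}$, the product $|\phi'(\rho)|\,|\nabla_{\rm ap}\rho-J|$ is bounded by the Lebesgue density of $\mu^\pm$, and $\phi'$ can be taken arbitrarily large. This argument is Ambrosio's [Am]. At density points of $\{\rho=\alpha\}$ the approximate gradient is zero.

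**Remark 1.3.** Regular weak solutions are classical. Suppose that locally $F^\pm$ are the two closed sides of a $C^1$ moving hypersurface, and that $\rho$ is $C^1$ up to it from the fluid side. Part 1 gives the heat equation and the flux condition. Part 3, applied to small balls, gives $-f^-(\rho)\le v_n\le f^+(\rho)$. Near an interface point with $\rho>\alpha$ we have $\mu^-=0$, so (1.3) reads $|\phi(\rho)|\le v_n$. Hence $v_n=f(\rho)$ there. The case $\rho<\alpha$ is symmetric.

### 1.5 Main results and layout of the paper

**Theorem 1.4** (global existence). *For small $h$, each problem (1.2) has a unique minimizer. Every sequence $h\to0$ has a subsequence along which*
$$
1_{\Omega^h}\overset{*}{\rightharpoonup}\theta,\qquad(\rho^h-\alpha)1_{\Omega^h}\to\rho-\alpha\ \text{ in }L^1_{\rm loc},\qquad1_{\Omega^h}\nabla\rho^h\rightharpoonup J\ \text{ in }L^2,
$$
*and $(\theta,\rho,J)$ is a weak solution on $(0,\infty)$. The energy $\int\theta(\rho\log\rho+\alpha)$ is non-increasing. If $X=\mathbb R^d$, then $\rho(t)-\alpha\to0$ and $\theta(t)\to\theta_\infty$ in $L^1$ as $t\to\infty$, with $\int\theta_\infty=m/\alpha$.*

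Statements about time slices hold outside a null set of times.

For dissolution we can say more. An open set $\Omega$ satisfies the *twisted cone condition* $\mathsf C(\sigma,r_0)$ if every $x\in\overline\Omega$ is the starting point of a 1-Lipschitz curve $w:[0,r_0]\to X$ with $B_{\sigma s}(w(s))\subset\Omega$ for all $s$. Bounded Lipschitz domains have this property. On the torus, $r_0$ and all radii used in local estimates are small compared with the period.

**Theorem 1.5** (sharp interfaces). *Suppose that $\inf\rho_0>\alpha$ and that $\Omega_0$ satisfies $\mathsf C(\sigma_0,r_0)$. Let $(\theta,\rho,J)$ be any limit in Theorem 1.4, and define the saturation time*
$$
t^*=\sup\{t:\ \rho-\alpha\ge\varepsilon\theta\text{ a.e. in }(0,t)\times X\text{ for some }\varepsilon>0\}.
$$

*(a) The time $t^*$ has a positive lower bound depending only on $d,f,b,\inf\rho_0,\sigma_0,r_0$.*

*(b) There is an arrival time $T:X\to[0,t^*]$ such that $\{T=0\}=\overline{\Omega_0}$ and $\min\{T,t\}$ is Lipschitz for every $t<t^*$. For $0<t<t^*$,*
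$$
\theta(t)=1_{\{T<t\}},\qquad F^+_t=\{T\le t\},\qquad F_t^-=\{T\ge t\}.
$$
*The function $\rho$ solves the heat equation in $\mathcal D=\{(t,y):T(y)<t<t^*\}$. Let $\rho_*(x)$ and $\rho^*(x)$ be its lower and upper limits at $(T(x),x)$ from within $\mathcal D$. In $\{0<T<t^*\}$,*
$$
f(\rho_*)|\nabla T|\le1\le f(\rho^*)|\nabla T|\quad\text{in the viscosity sense.}\tag{1.4}
$$
*At every point of this set where $T$ is differentiable, $\rho_*=\rho^*$. Hence the normal velocity $1/|\nabla T|$ equals $f(\rho)$ almost everywhere.*

*(c) Suppose also that $\Omega_0$ is connected and Lipschitz, that $f=f_1/\beta$ with $f_1$ fixed, and that $\rho_0\ge\alpha+3\varepsilon$ with $\varepsilon>0$. If $\beta$ is large enough, then $t^*\ge t$ whenever $\int\theta(t)<m/(\alpha+3\varepsilon)$. In particular, on a torus with $m>\alpha|X|$ and for large $\beta$, we have $t^*=\infty$ and the solid disappears in finite time.*

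The cone condition restricts only the fluid. The crystal may have corners, and it may have thin walls that are pierced before $t^*$.

Section 2 solves the discrete problem, and Section 3 contains the level-set estimates. Theorem 1.4 is proved in Section 4 and Theorem 1.5 in Section 5. The appendix gives two facts about the cone condition.

### 1.6 Discussion

Besides [PP], one-dimensional problems of this kind are treated in [NP, MVZ]. In several dimensions, classical solutions of the one-phase Stefan problem with a kinetic condition are constructed in [YL]. The dissolution models analysed in [GP, EH] keep the grains spherical.

The closest global results known to us are [SB, CLM]. There an eikonal front with positive speed is coupled to a heat equation in the *whole space*, and the temperature is continuous. In (1.1) the equation holds only in the unknown domain, the speed changes sign, and $\rho$ can have different values on two colliding fronts. We know of no earlier global existence theorem for (1.1) with $d\ge2$ and general data.

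The scheme is not a new idea. The discretizations of [ATW, LS] are mentioned as candidates in [PP]. Zaal [Z] proposed combining [JKO] with [LS] for osmotic swelling, noted the difficulty of the limit, and treated the radial case by another method.

Several tools are borrowed:

- The dual form of the time step is in the spirit of [JKT], and its first variation follows [Ga].
- Boundary absorption as a substitute for domain regularity comes from Maz'ya's inequality, as used for Robin problems in [Da, BG].
- Part 3 of Definition 1.1 is modelled on [BS], and (1.4) uses the envelopes of [Is].
- The iteration on shrinking cylinders is of the type used in [KM].
- Interior cones for eikonal fronts are central in [CLM].

Three limitations remain. **We do not prove uniqueness.** Outside the setting of Theorem 1.5, we do not exclude that $F^+\cap F^-$ has positive measure, that $0<\theta<1$ on part of the saturated set, or that the two speed bounds differ. Finally, we do not know whether $t^*$ can be finite.

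## 2 Energy and dissipation in one time step

We use the notation
$$
\chi_k=1_{\Omega_k},\quad\nu_k=\rho_k\chi_k\,dx,\quad J_k=\chi_k\nabla\rho_k,\quad U_k=\Omega_k\cup\Omega_{k-1},
$$
$$
\Delta_k^+=\Omega_k\setminus\Omega_{k-1},\quad\Delta_k^-=\Omega_{k-1}\setminus\Omega_k,\quad\Delta_k=\Delta_k^+\cup\Delta_k^-.
$$
The step $h$ is always small in terms of $f,a,b,X$.

### 2.1 The dual problem

The minimizing density has a natural extension to all of $X$. This extension takes the place of boundary traces.

**Lemma 2.1.** *For each $k\ge1$ there is a locally Lipschitz $p_k:X\to\mathbb R$ such that*
$$
\rho_k=e^{p_k},\qquad\Omega_k=\{\operatorname{sd}_k<hf(\rho_k)\}\tag{2.1}
$$
*is the unique minimizer of (1.2), up to null sets. It has the following properties.*

1. *$\Omega_k$ is bounded and open with null boundary, $\rho_k\le b$ on $X$, and $\rho_k\ge a$ on $U_k$.*
2. *The map $S_k=\mathrm{id}+h\nabla p_k$ pushes $\nu_k$ to $\nu_{k-1}$. With $e_k=\frac h2|\nabla p_k|^2$,*
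$$
p_k\circ S_k\ge p_k+e_k\quad\text{a.e.}\tag{2.2}
$$
3. *On $\{\operatorname{sd}_k\le\sqrt h\}$ we have $e_k\le\log(b/a)+\frac12$ a.e., and so $|\nabla p_k|\le C/\sqrt h$.*

*Proof.* We argue by induction, drop the index $k$, and write $\Omega'=\Omega_{k-1}$, $\nu'=\nu_{k-1}$. On the torus we work with periodic lifts. For $q\in C(\overline{\Omega'})$ define
$$
p(x)=q^c(x)=\max_{y\in\overline{\Omega'}}\Bigl[q(y)-\frac{|x-y|^2}{2h}\Bigr],\qquad D(q)=\int q\,d\nu'-\int_X(e^{p}-A)_+ .
$$
Note that $q\le p$ on $\Omega'$, that $A<\alpha$ in $\Omega'$, and that $A\ge\alpha$ elsewhere.

First we truncate $q$. Replacing it by $\min\{q,\log b\}$ lowers the first term of $D$ by at most
$$
b\int_{\Omega'}(p-\log b)_+\le\int_{\Omega'}(e^p-b)_+ .
$$
It lowers the second integral by at least the right-hand side. Replacing $q$ by $\max\{q,\log a\}$ raises the first term by at least
$$
a\int_{\Omega'}(\log a-p)_+\ge\int_{\Omega'}(a-e^p)_+ .
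$$
The new $p$ is $\max\{p,\log a-\operatorname{dist}(\cdot,\Omega')^2/2h\}$, so the second integral grows by at most the right-hand side. We may therefore maximize $D$ under the constraint $\log a\le q\le\log b$.

Outside the compact set $\{\operatorname{sd}\le1\}$ we have $A>b$. Replacing $q(y)$ by $\min_{\operatorname{sd}(x)\le1}[p(x)+|x-y|^2/2h]$ preserves the constraint and does not decrease $D$. The resulting functions are equi-Lipschitz. Thus $D$ has a maximizer $q$ over $C(\overline{\Omega'})$, and
$$
\log a-\operatorname{dist}(\cdot,\Omega')^2/2h\le p\le\log b .
$$

Where $p$ is differentiable, the maximum defining $p(x)$ is attained only at $S(x)$. There $q(S(x))=p(x)+e(x)$. This gives (2.2) and part 3.

The set $\{e^p=A\}=\{\operatorname{sd}=hf(e^p)\}$ lies in $\{|\operatorname{sd}|\le Mh\}$. There $|\nabla(hf(e^p))|\le C\sqrt h<1=|\nabla\operatorname{sd}|$ a.e., so the set is null. It contains $\partial\Omega_k$. Since also $e^p>A\ge\alpha$ on $\Omega_k\setminus\Omega'$, part 1 follows.

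For continuous $g$, the derivative of $(q+\tau g)^c(x)$ at $\tau=0$ is $g(S(x))$ for a.e. $x$. By dominated convergence, maximality gives $\int g\,d\nu'=\int_{\Omega_k}(g\circ S)\,e^p$. This proves part 2.

Finally, up to a constant, $I_k(\Omega,\rho)$ equals $\int_\Omega(\rho\log\rho+A)+W_2^2/2h$. We have
$$
\rho\log\rho\ge\rho(p+1)-e^p,\qquad\frac{W_2^2}{2h}\ge\int q\,d\nu'-\int_\Omega p\rho .
$$
Hence this expression is at least $m+\int q\,d\nu'-\int_\Omega(e^p-A)\ge m+D(q)$. Equality holds for (2.1), and it forces $\Omega=\Omega_k$ and $\rho=e^p$ a.e. ∎

From (2.1) we read off
$$
0\le\operatorname{sd}_k<hf(\rho_k)\le Mh\ \text{ on }\Delta_k^+,\qquad-Mh\le hf(\rho_k)\le\operatorname{sd}_k<0\ \text{ on }\Delta_k^-.\tag{2.3}
$$

### 2.2 Entropy inequalities

**Lemma 2.2.** *Let $\psi$ be non-decreasing, let $\Psi$ be a primitive of $\psi\circ\log$, and put $P(\rho)=\rho\,\psi(\log\rho)-\Psi(\rho)$. For continuous $\zeta\ge0$,*
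$$
\begin{aligned}
&\int\zeta\bigl[\chi_k\Psi(\rho_k)-\chi_{k-1}\Psi(\rho_{k-1})\bigr]+\int\zeta P(\rho_k)(\chi_k-\chi_{k-1})\\
&\qquad+\int\bigl[\zeta(S_k)\,\psi(p_k+e_k)-\zeta\,\psi(p_k)\bigr]\,d\nu_k\le0 .
\end{aligned}\tag{2.4}
$$

*Proof.* Convexity gives $\Psi(\rho_{k-1})\ge\psi(p_k)\rho_{k-1}-P(\rho_k)$ on $\Omega_{k-1}$. So the first line of (2.4) is at most $\int\zeta\psi(p_k)\,d(\nu_k-\nu_{k-1})$. Now use $(S_k)_\#\nu_k=\nu_{k-1}$ and (2.2). ∎

Take $\zeta=1$ and $\Psi(\alpha)=0$. We choose for $\psi(p)$, in turn, the sign of $p-\log\alpha$, the function $p-\log\alpha$, and its truncation at $\pm2\varepsilon$. In each case $P(\rho)$ has the sign of $\rho-\alpha$, so by (2.3) the second term of (2.4) is non-negative. It follows that $\int_{\Omega_k}|\rho_k-\alpha|$ and $E(\Omega_k,\rho_k)$ are non-increasing, and that
$$
\alpha\sum_k|\Delta_k|\le\int_{\Omega_0}|\rho_0-\alpha|,\qquad h\sum_k\int|J_k|^2\le C,\tag{2.5}
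$$
$$
\sum_k\int_{\Omega_k\cap\{|p_k-\log\alpha|<\varepsilon\}}\min\{e_k,\varepsilon\}\le C\varepsilon .\tag{2.6}
$$

### 2.3 The swept layer

The layer $\Delta_k$ has thickness $h|f(\rho_k)|$, so its volume measures a weighted area. On $\{\rho_k\ne\alpha\}$ define
$$
\omega_k=\min\Bigl\{1,\Bigl(\frac{f^+(\rho_k)-\operatorname{sd}_k/h}{|f(\rho_k)|}\Bigr)_+\Bigr\}.
$$

**Lemma 2.3.** *We have $\omega_k=1$ on $\Omega_k\cap\Omega_{k-1}$, $\omega_k=0$ outside $U_k$, and*
$$
|f(\rho_k)|\,|\nabla\omega_k|\le(1+C\sqrt h)\,h^{-1}1_{\Delta_k}.
$$
*For $\phi$ as in (1.3),*
$$
\bigl|\nabla(\phi(\rho_k)\omega_k)-\phi'(\rho_k)J_k\bigr|\le(1+C_\phi\sqrt h)\,h^{-1}1_{\Delta_k^\pm}.\tag{2.7}
$$

*Proof.* The values of $\omega_k$ follow from (2.1). On $\Delta_k$ we have $|\nabla\operatorname{sd}_k|=1$ and $|\nabla\rho_k|\le C/\sqrt h$, which gives both bounds. By (2.3), the part of $\Delta_k$ on which $\pm(\rho_k-\alpha)>0$ is $\Delta_k^\pm$. ∎

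## 3 Estimates on level sets

Fix a sign and put $z_k=\pm p_k$. Fix a point $x_0$ and a final index $N\ge1$. For a radius $r$ and a level $\lambda$, let
$$
\mathcal K(r)=\{k\ge1:t_N-r^2<t_k\le t_N\},\qquad V_k(r,\lambda)=B_r(x_0)\cap\{z_k>\lambda\},
$$
$$
Y(r,\lambda)=h\sum_{\mathcal K(r)}|V_k\cap U_k|,\qquad R(r,\lambda)=\sum_{\mathcal K(r)}|V_k\cap\Delta_k^\mp| .
$$
The quantity $R$ measures the reaction that acts as a source for $z_k$. We call $(r,\lambda)$ *admissible* if $r^2\le t_N$, or if $\pm\log\rho_0\le\lambda$ on $\Omega_0$. All levels lie in a fixed bounded interval determined by $a$ and $b$.

The constants in the next lemma depend only on $d,a,b$.

**Lemma 3.1.** *Let $(r,\lambda)$ be admissible, $0<\delta\le1$ and $C_0\sqrt h\le\ell\le r/2$. Put*
$$
Z=\delta^{-2}\bigl(\ell^{-2}Y(r,\lambda)+R(r,\lambda)\bigr),\qquad V_k'=V_k(r-\ell/2,\lambda+\delta/2).
$$
*Then, with $k$ running over $\mathcal K(r-\ell)$,*
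$$
\max_k|V_k'\cap\Omega_k|+h\sum_k\int_{V_k'\cap\Omega_k}|\nabla z_k|^2+\sum_k|V_k'\cap\Delta_k|\le CZ.\tag{3.1}
$$
*There are Lipschitz functions $0\le g_k\le1$, equal to $1$ on $V_k(r-\ell,\lambda+\delta)$, with*
$$
g_k\le1_{V_k'},\qquad|\nabla g_k|\le2(\delta^{-1}|\nabla z_k|+\ell^{-1})1_{V_k'} .
$$
*If these functions satisfy*
$$
|\{g_k=1\}\cap\Omega_k\cap\Omega_{k-1}|^{1-1/d}\le\Gamma\Bigl[\int_{\Omega_k}\Bigl(|\nabla g_k|+\frac{g_k}\ell\Bigr)+\frac\ell h|V_k'\cap\Delta_k|\Bigr],\tag{3.2}
$$
*then*
$$
Y(r-\ell,\lambda+\delta)\le C\Gamma\ell Z^{1+1/d}+h\sum_k|V_k'\cap\Delta_k| .\tag{3.3}
$$

*Proof.* In Lemma 2.2 take $\psi(p)=\pm(\pm p-\lambda)_+$, with $\Psi$ vanishing where $\psi$ does. On $U_k$, $\Psi(\rho_k)$ is comparable to $(z_k-\lambda)_+^2$, and $\pm P(\rho_k)$ is comparable to $(z_k-\lambda)_+$. Take $\zeta=\xi^2$, where $0\le\xi\le1$ equals $1$ on $B_{r-\ell/2}$, vanishes outside $B_{r-\ell/4}$, and has Lipschitz constant $L=4/\ell$.

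Let $Q$ be the last integrand in (2.4). On $\Omega_k$ we have $|S_k-\mathrm{id}|=\sqrt{2he_k}\le\ell/4$ if $C_0$ is large, so $Q=0$ outside $B_r$. There are three cases.

- If $z_k\le\lambda$, then $Q\ge0$.
- If the sign is $-$ and $0<z_k-\lambda\le e_k$, then $Q=\xi^2(z_k-\lambda)$.
- Otherwise $\psi(p_k+e_k)=\psi(p_k)+e_k$, and
$$
Q\ge\xi^2e_k-C\bigl(\xi L\sqrt{he_k}+L^2he_k\bigr)\ge\tfrac12\xi^2e_k-CL^2h .
$$

Both $e_k$ and $(z_k-\lambda)_+$ are bounded. With $G_k=\int_{\Omega_k}\xi^2\Psi(\rho_k)$, we therefore obtain
$$
\begin{aligned}
G_k-G_{k-1}+c\int\xi^2(z_k-\lambda)_+\bigl(h\chi_k|\nabla z_k|^2+1_{\Delta_k^\pm}\bigr)&\\
\le CL^2h\,|V_k\cap\Omega_k|+C|V_k\cap\Delta_k^\mp|&.
\end{aligned}\tag{3.4}
$$
Multiply by $\tau(t_k)$, where $\tau$ increases from $0$ at $t_N-r^2+h$ to $1$ at $t_N-(r-\ell)^2$ with slope at most $\ell^{-2}$. Sum by parts. Admissibility removes the initial term, and $G_k\le C|V_k\cap\Omega_k|$. This gives (3.1).

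Let $g_k$ be $\min\{1,(2(z_k-\lambda)/\delta-1)_+\}$ times a radial cutoff that falls linearly from $1$ on $B_{r-\ell}$ to $0$ outside $B_{r-\ell/2}$. We have $Y(r,\lambda)\le\delta^2\ell^2Z$. By (3.1) and Cauchy–Schwarz,
$$
h\sum_k\int_{\Omega_k}\Bigl(|\nabla g_k|+\frac{g_k}\ell\Bigr)\le C\delta^{-1}\sqrt{ZY}+\frac{CY}\ell\le C\ell Z .
$$
The set on the left of (3.2) has measure at most $CZ$. Multiply (3.2) by $h(CZ)^{1/d}$, sum over $k$, and add the contribution of $\Delta_k$. This yields (3.3). ∎

The next lemma needs no regularity of the sets $\Omega_k$. Where the reaction is active, the swept layer supplies the Sobolev inequality (3.2).

**Lemma 3.2.** *Let $\kappa_0,\kappa_1\in(a,b)$ satisfy $0<\pm f(\kappa_0)<\pm f(\kappa_1)$, and put $\lambda_i=\pm\log\kappa_i$. For every small $r>0$ there are $\eta,h_1>0$, independent of $x_0$ and $N$, with the following property. If $h\le h_1$, $r^2\le t_N$ and $Y(r,\lambda_0)\le\eta$, then*
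$$
Y(r/2,\lambda_1)\le h^{d+2}.
$$

*Proof.* We may assume $\lambda_1-\lambda_0\le1$. For $\lambda\ge\lambda_0$, (2.3) gives $R=0$, and $|f(\rho_k)|\ge|f(\kappa_0)|$ on $V_k$.

Apply the Sobolev inequality on $\mathbb R^d$ to $g_k\omega_k$. If $\delta\ge\sqrt h$, then $|\nabla g_k|\le C/h$ on $U_k$. Lemma 2.3 gives
$$
\int|\nabla(g_k\omega_k)|\le\int_{\Omega_k}|\nabla g_k|+\frac Ch|V_k'\cap\Delta_k| .
$$
Thus (3.2) holds with $\Gamma=C/\ell$.

Let $Y_j=Y\bigl(r(1+2^{-j})/2,\ \lambda_1-2^{-j}(\lambda_1-\lambda_0)\bigr)$. For small $h$, Lemma 3.1 applies for all $j\le j_h=\lfloor\frac1{16}\log_2(1/h)\rfloor$, with $Z\le C16^jY_j$. By (3.1) and (3.3),
$$
Y_{j+1}\le C_1256^j\,(Y_j^{1/d}+h)\,Y_j .
$$
Put $\Lambda=2^{16(d+2)}$. Choose $\eta\le1$ and $h_1$ so that $C_1(\eta^{1/d}+\sqrt{h_1})\le1/\Lambda$. Since $256^j\le h^{-1/2}$ and $256\le\Lambda^{1/d}$, induction gives $Y_j\le\eta\Lambda^{-j}$ for $j\le j_h+1$. Finally, $\Lambda^{-j_h-1}\le h^{d+2}$. ∎

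## 4 Existence of solutions

The proof of Theorem 1.4 has five steps.

**Step 1 (Approximate solutions).** Lemma 2.1 defines the scheme. On $(t_{k-1},t_k]$ put
$$
\chi^h=\chi_k,\quad u^h=(\rho_k-\alpha)\chi_k,\quad J^h=J_k,\quad\mu^{h,\pm}=h^{-1}1_{\Delta_k^\pm}\,dx\,dt .
$$
By (2.3), the supports are uniformly bounded on bounded time intervals. By (2.5), along a subsequence, $\chi^h$, $J^h$ and $\mu^{h,\pm}$ have weak limits $\theta$, $J$ and $\mu^\pm$.

**Step 2 (Convergence).**

**Lemma 4.1.** *Along a further subsequence, $u^h$ converges a.e. and in $L^1_{\rm loc}$ to a limit $\rho-\alpha$. Moreover, $\rho=\alpha$ a.e. on $\{\theta<1\}$ and $J=0$ a.e. on $\{\rho=\alpha\}$.*

**Step 3 (Transport and the lower bound on the speed).**

**Lemma 4.2.** *The limit satisfies parts 1 and 2 of Definition 1.1.*

**Step 4 (The upper bound on the speed).** Write $\Omega_k^+=\Omega_k$ and $\Omega_k^-=X\setminus\Omega_k$. Let $F^\pm$ be the set of limit points, along the chosen subsequence, of points $(t_k,x)$ with $x\in\Omega_k^\pm$.

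**Lemma 4.3.** *These sets satisfy part 3 of Definition 1.1.*

**Step 5 (Conclusion).**

**Lemma 4.4.** *The limit has the energy and long-time properties stated in Theorem 1.4.*

### 4.1 Proof of Lemma 4.1

Work on a bounded time interval. Given $\varepsilon>0$, choose a compactly supported $C^1$ function $\phi_\varepsilon$ that vanishes near $\alpha$ and is within $\varepsilon$ of $\rho-\alpha$ on $[a,b]$. It is a linear combination of functions allowed in (1.3).

By (2.5) and (2.7), the interpolation of $\phi_\varepsilon(\rho_k)\omega_k$ is bounded in $L^1_tW^{1,1}_x$. It differs from $u^h$ by at most $C(\varepsilon+h)$ in $L^1$. If $\varphi_r$ is a spatial mollifier of radius $r$, it follows that
$$
\|u^h*\varphi_r-u^h\|_{L^1}\le C(\varepsilon+h)+C_\varepsilon r .
$$
For smooth $\varphi$, the push-forward relation gives
$$
\Bigl|\int\varphi\,\bigl(u^h(t_k)-u^h(t_{k-1})\bigr)\Bigr|\le h\|\nabla\varphi\|_\infty\int|J_k|+\alpha\|\varphi\|_\infty|\Delta_k| .
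$$
So $u^h*\varphi_r$ is bounded in space-time $BV$ for fixed $r$. Hence $u^h$ is precompact in $L^1$. Passing to the limit in $u^h(1-\chi^h)=0$ gives $(\rho-\alpha)(1-\theta)=0$.

Next we estimate the flux near saturation. Where $e_k\le\varepsilon$, use (2.6) and Cauchy–Schwarz. Where $e_k>\varepsilon$, use $|\nabla p_k|\le\sqrt{h/2\varepsilon}\,|\nabla p_k|^2$ and (2.5). This gives
$$
\limsup_{h\to0}\iint_{\{|\log(\rho^h/\alpha)|<\varepsilon\}}|J^h|\le C\sqrt\varepsilon .
$$
Combine this with the strong convergence of $u^h$ and the $L^2$ bound on $J^h$. For every bounded measurable set $O$ on which $f^\pm(\rho)=0$ a.e., we get
$$
\iint_{O\cap\{\pm(\rho^h-\alpha)\ge0\}}|J^h|\longrightarrow0 .\tag{4.1}
$$
Using both signs shows that $J=0$ a.e. on $\{\rho=\alpha\}$. ∎

### 4.2 Proof of Lemma 4.2

For smooth $\xi$, Taylor's formula gives
$$
\int\xi\,d(\nu_k-\nu_{k-1})=\int(\xi-\xi\circ S_k)\,d\nu_k=-h\int\nabla\xi\cdot J_k+O\Bigl(h^2\int|J_k|^2\Bigr).
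$$
The errors sum to $O(h)$ by (2.5). Also, $\rho^h\chi^h=u^h+\alpha\chi^h\rightharpoonup\theta\rho$. Summation by parts proves part 1.

The measure $\mu^{h,+}-\mu^{h,-}$ is the time derivative of the piecewise affine interpolation of $\chi_k$. Hence $\partial_t\theta=\mu^+-\mu^-$.

The interpolation of $\phi(\rho_k)\omega_k$ differs from $\phi(\alpha+u^h)$ by $O(h)$ in $L^1$. Moreover,
$$
\phi'(\rho^h)J^h=\phi'(\alpha+u^h)J^h\rightharpoonup\phi'(\rho)J .
$$
So (1.3) follows from (2.7).

Finally, suppose that $f^\pm(\rho)=0$ a.e. in an open set, and let $\zeta\ge0$ be a smooth test function supported in it. Apply (2.4) with $\zeta(t_k,\cdot)$ and
$$
\psi=\pm1_{\{\pm(p-\log\alpha)>0\}},\qquad\Psi(\rho)=(\pm(\rho-\alpha))_+ .
$$
Then $P(\rho_k)(\chi_k-\chi_{k-1})=\alpha1_{\Delta_k^\pm}$. The last integrand of (2.4) is at least $(\zeta(S_k)-\zeta)\psi(p_k)$. Let $O$ be a compact neighbourhood of $\operatorname{supp}\zeta$ inside the open set. Summation by parts gives
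$$
\alpha\sum_k\int_{\Delta_k^\pm}\zeta(t_k,\cdot)\le C\iint_O\Bigl[(\pm u^h)_++|J^h|\,1_{\{\pm u^h>0\}}\Bigr].
$$
The right-hand side tends to zero by (4.1). Therefore $\int\zeta\,d\mu^\pm=0$. ∎

### 4.3 Proof of Lemma 4.3

By (2.3), every point of $\Omega_k^\pm$ is within $Mh$ of $\Omega_{k-1}^\pm$. This identifies $F_0^\pm$. The values of $\theta$ outside $F^\pm$ follow from the definition of these sets.

Suppose that $f^\pm(\rho)\le c$ a.e. in $O=(s,t)\times B_r(x)$. Fix $c'>c$ and a compact set $O'\subset O$. We claim that, for small $h$,
$$
(t_N,x_0)\in O',\ \ x_0\in\Delta_N^\pm\quad\Longrightarrow\quad|\operatorname{sd}_N(x_0)|\le c'h .\tag{4.2}
$$
If $c\ge\max_{[a,b]}f^\pm$, this is (2.3). Otherwise choose $\kappa_0,\kappa_1\in(a,b)$ with
$$
c<\pm f(\kappa_0)<\pm f(\kappa_1)<c' .
$$
Fix a radius $\varrho$ that is small compared with the distance from $O'$ to $\partial O$. Strong convergence of $u^h$ and (2.5) give $Y(\varrho,\lambda_0)\to0$, uniformly for $(t_N,x_0)\in O'$. By Lemma 3.2, $Y(\varrho/2,\lambda_1)\le h^{d+2}$ for small $h$.

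If (4.2) fails, then $\pm f(\rho_N(x_0))>c'$. By the gradient bound of Lemma 2.1, $z_N>\lambda_1$ on $B_{2Mh}(x_0)$. This ball contains a ball of radius $h|f(\kappa_1)|$ that lies in $U_N$:

- For the sign $-$, centre it at $x_0$. It then lies in $\Omega_{N-1}$.
- For the sign $+$, centre it at a nearest point of $\overline{\Omega_{N-1}}$. It then lies in $\Omega_N$ by (2.1).

So $Y(\varrho/2,\lambda_1)$ is at least a fixed multiple of $h^{d+1}$. This contradiction proves (4.2).

Now let $y\in F_t^\pm$ with $|y-x|<r-c(t-s)$. Approximate $(t,y)$ by points $(t_k,y_k)$ with $y_k\in\Omega_k^\pm$. Trace these back to time $s$ by passing at each step to a nearest point of $\Omega_{j-1}^\pm$, up to an error $h^2$. Use the speed bound $M$ on two short intervals at the ends, and (4.2) in between. If these intervals and $c'-c$ are small enough, the chains stay in a compact subset of $B_r(x)$. Their end points accumulate at a point of $F_s^\pm\cap B_r(x)$. ∎

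### 4.4 Proof of Lemma 4.4

With $\Psi(\rho)=\rho\log(\rho/\alpha)-\rho+\alpha$, the discrete energy equals $\int\Psi(\alpha+u^h)+m(1+\log\alpha)$. Its monotonicity passes to the limit by Lemma 4.1. So does the monotonicity of $\|u^h(t)\|_{L^1}$.

Let $X=\mathbb R^d$. Since $\mu^\pm$ are finite, $\theta(t)$ converges in $L^1$. The set $\{\rho(t)\ne\alpha\}$ has measure at most $m/a$. By (1.3) and the Sobolev inequality,
$$
\int_t^{t+1}\|\phi_\varepsilon(\rho)\|_{L^1}\le C_\varepsilon\Bigl(\|J\|_{L^2((t,t+1)\times X)}+(\mu^++\mu^-)\bigl((t,t+1)\times X\bigr)\Bigr)\longrightarrow0 .
$$
Since $\varepsilon$ is arbitrary, monotonicity gives $\|\rho(t)-\alpha\|_{L^1}\to0$. Conservation of mass then yields $\alpha\int\theta_\infty=m$. ∎

## 5 Sharp interfaces

We now assume the hypotheses of Theorem 1.5 and take $a=\alpha$. Then $\Delta_k^-=\emptyset$, $U_k=\Omega_k$ and $M=f(b)$.

### 5.1 Propagation of the cone condition

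**Lemma 5.1.** *Suppose that $f(\rho_j)\ge c_1>0$ on $\Omega_j$ for $1\le j\le k$. Then $\Omega_j$ contains the open $c_1h$-neighbourhood of $\Omega_{j-1}$, and $\Omega_k$ satisfies $\mathsf C(\sigma,r_0)$ with*
$$
\sigma=\min\{\sigma_0,\ 1/4,\ c_1/2M\}.
$$
*The curves can be continued, with the same cone property, to a parameter length of at most $Mt_k+r_0$, so that they end with one of the curves of $\Omega_0$.*

*Proof.* On $\partial\Omega_j$ we have $\operatorname{sd}_j=hf(\rho_j)\ge c_1h$. So a ball of radius $c_1h$ centred in $\Omega_{j-1}$ misses $\partial\Omega_j$ and lies in $\Omega_j$.

Given $x_k\in\overline{\Omega_k}$, define $x_{j-1}$ recursively as a nearest point of $\overline{\Omega_{j-1}}$ to $x_j$. Follow the resulting polygon at unit speed, and then follow the curve of $\Omega_0$ from $x_0$. Each segment has length at most $Mh$.

Along $[x_j,x_{j-1}]$, the function $hf(\rho_j)-\operatorname{sd}_j$ starts non-negative and increases at rate at least $1/2$. It is 2-Lipschitz nearby. Hence this segment lies in $\overline{\Omega_j}$, and on the first segment we have $B_{s/4}(w(s))\subset\Omega_k$.

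On a segment with $j<k$, we have $s\le2(k-j)Mh$, and the ball of radius $(k-j)c_1h$ about $w(s)$ lies in $\Omega_k$. At parameter $s'$ on the final curve, $s\le Mt_k+s'$, and the ball of radius $c_1t_k+\sigma_0s'$ lies in $\Omega_k$. ∎

### 5.2 A pointwise estimate

We use the notation of Section 3, with either sign.

**Lemma 5.2.** *For $\sigma,\delta\in(0,1]$ there is $\eta=\eta(d,\alpha,b,\sigma,\delta)>0$ with the following property. Suppose that $\Omega_0,\dots,\Omega_{N-1}$ satisfy $\mathsf C(\sigma,r_0)$, that $x_0\in\overline{\Omega_N}$, and that $(r,\lambda)$ is admissible with*
$$
r\le r_0,\qquad Mr\le\eta,\qquad Y(r,\lambda)\le\eta r^{d+2}.
$$
*Then $z_N(x_0)\le\lambda+2\delta$, provided $h$ is below a threshold independent of $x_0$ and $N$.*

*Proof.* Lemma A.1(a), applied to $\Omega_{k-1}\subset\Omega_k$, gives (3.2) with $\Gamma=C$. Let $r_j=2^{-j}r$ and
$$
v_j=r_j^{-d}\sum_{\mathcal K(r_j)}|\Delta_k\cap B_{r_j}(x_0)| .
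$$
As long as $r_j^2\ge h$, these disjoint sets lie within distance $2Mr_j^2$ of $\partial\Omega_i$, where $i=\min\mathcal K(r_j)-1$. By Lemma A.1(b), $v_j\le C(Mr)^\gamma2^{-j\gamma}$.

Put $\vartheta=2^{-\gamma/4d}$, $\delta_j=\delta(1-\vartheta)\vartheta^j$, and
$$
y_j=r_j^{-d-2}\,Y(r_j,\lambda+\delta_0+\dots+\delta_{j-1}).
$$
While $r_{j+1}\ge C_0\sqrt h$, inequality (3.3) with $\ell=r_j/2$ gives
$$
y_{j+1}\le C_\delta\,2^{3j\gamma/4d}(y_j+v_j)^{1+1/d}+Cv_j .
$$
Choose $\eta_1$ small in terms of $C_\delta$. Then choose $\eta\le\eta_1$ so that $\eta^\gamma$ is small compared with $\eta_1$. Induction gives $y_j\le\eta_12^{-j\gamma}$. At the last index, $r_j$ is comparable to $\sqrt h$, and $y_j\to0$ as $h\to0$.

Suppose that $z_N(x_0)>\lambda+2\delta$. By Lemma 2.1, $z_N>\lambda+\delta$ on $B_{c\delta\sqrt h}(x_0)$. The point $x_0$ is within $Mh$ of $\overline{\Omega_{N-1}}$. By the cone condition, this ball therefore contains a ball in $\Omega_{N-1}$ of radius comparable to $\sigma\delta\sqrt h$. Then $y_j\ge c(\sigma\delta)^d$ at the last index, a contradiction. ∎

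### 5.3 Proof of Theorem 1.5(a) and (c)

Choose $\varepsilon>0$ with $\rho_0\ge\alpha+3\varepsilon$. Call step $k$ *good* if $\rho_k\ge\alpha+\varepsilon$ on $\Omega_k$. If all steps up to a given time are good for small $h$, then $\rho-\alpha\ge\varepsilon\theta$ up to that time.

Suppose that the steps before $N$ are good. Lemma 5.1 applies with $c_1=f(\alpha+\varepsilon)$. Apply Lemma 5.2 with the sign $-$, with $e^{-\lambda}=\alpha+\frac32\varepsilon$, and with $\delta$ so small that $e^{-\lambda-2\delta}\ge\alpha+\varepsilon$. Put $r=\min\{r_0,\eta/M\}$. It follows that step $N$ is good provided that, for all $x_0$,
$$
h\sum_{\mathcal K(r)}\bigl|\Omega_k\cap B_r(x_0)\cap\{\rho_k<\alpha+\tfrac32\varepsilon\}\bigr|\le\eta r^{d+2}.\tag{5.1}
$$
This holds whenever $t_N|B_1|\le\eta r^2$, which proves (a).

For (c), note that $c_1/M$, $\sigma$ and $\eta$ do not depend on $\beta$, whereas $M\to0$ as $\beta\to\infty$. The constants below are independent of $\beta$ and $h$. Suppose that the steps $k<N$ are good and satisfy $|\Omega_k|\le m/(\alpha+3\varepsilon)$. We show that step $N$ is good.

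Since $\Omega_k$ contains the $c_1t_k$-neighbourhood of $\Omega_0$, either $Mt_k\le C$ or $\Omega_k$ is the whole torus. In both cases $\Omega_k$ lies in a fixed bounded set. Moreover, for Lipschitz $g$,
$$
\int_{\Omega_k}|g-g_{\Omega_0}|\le C\int_{\Omega_k}|\nabla g|,\tag{5.2}
$$
where $g_{\Omega_0}$ is the mean over $\Omega_0$. On the torus itself this is the Poincaré inequality. Otherwise, average $g$ along the continued curves of Lemma 5.1, over balls of radius $\sigma\min\{s,r_0\}$, as in the proof of Lemma A.1(a). The curves have bounded length, and the last ball lies in $\Omega_0$. The Poincaré inequality of $\Omega_0$ then gives (5.2).

Take the sign $-$ and $e^{-\lambda}=\alpha+2\varepsilon$. Put $G_k=\int_{\Omega_k}\Psi(\rho_k)$, with $\Psi$ as in Lemma 3.1. The mean of $\rho_k$ is at least $\alpha+3\varepsilon$. So $g=(z_k-\lambda)_+^{3/2}$ vanishes on a subset of $\Omega_k$ of measure at least $\varepsilon|\Omega_0|/b$. By (5.2),
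$$
G_k\le C\int_{\Omega_k}g\le C\|\nabla g\|_{L^2(\Omega_k)} .
$$
Inequality (3.4) also holds with $\xi=1$, $L=0$ and $B_r$ replaced by $X$. It gives
$$
G_k-G_{k-1}+chG_k^2\le C|\Delta_k|,\qquad G_0=0 .
$$

By Lemma A.1(b), the volume swept in any time interval of length $M^{-1/2}$ is at most $CM^{\gamma/2}$. Since $G_k$ is bounded, every such interval contains a step with $G_k^2\le CM^{1/2}$. Therefore
$$
G_k\le C(M^{1/4}+M^{\gamma/2})\qquad\text{for all }k<N .
$$
The set in (5.1) has measure at most $CG_k$, and the term $k=N$ contributes $O(h)$. For large $\beta$ we have $r=r_0$, and (5.1) holds.

The increasing functions $|\Omega^h(t)|$ converge to $\int\theta(t)$ for a.e. $t$, so the first assertion of (c) follows by induction on $N$. If $m>\alpha|X|$, choose $\varepsilon$ so that also $m>(\alpha+3\varepsilon)|X|$. Then every step is good, and $\Omega_k=X$ once $c_1t_k>\operatorname{diam}X$. ∎

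### 5.4 Proof of Theorem 1.5(b)

**The arrival time.** Fix $\bar t<t^*$. Choose $\varepsilon$ so that $\rho_0\ge\alpha+3\varepsilon$ and $\rho-\alpha\ge3\varepsilon\theta$ on $(0,\bar t)\times X$. There $\theta\in\{0,1\}$, so $\chi^h\to\theta$ strongly. The measure of $\Omega^h\cap\{\rho^h<\alpha+\frac32\varepsilon\}$ in this time interval therefore tends to zero. By (5.1) and induction, all steps with $t_k\le\bar t$ are good for small $h$.

Let $T^h(x)=\inf\{t_k:x\in\Omega_k\}$. By Lemma 5.1, $\min\{T^h,\bar t\}$ is $1/c_1$-Lipschitz up to an additive error $2h$. It converges uniformly, because any limit is determined by $\theta$. Letting $\bar t\uparrow t^*$ defines $T$ and identifies $\theta$ and $F^\pm$. The bound $T^h\ge\operatorname{dist}(\cdot,\Omega_0)/M$ identifies $\{T=0\}$.

On compact subsets of $\mathcal D$ we have $\chi^h=1$ for small $h$. So $J=\nabla\rho$ there, and $\rho$ solves the heat equation.

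**From measure bounds to pointwise bounds.** Fix $x$ with $0<T(x)<\bar t$, and let $Q_r=(T(x)-r^2,T(x)+r^2)\times B_r(x)$. Lemma 5.2 and strong convergence give the following statement, for either sign.

$(\ast)$ *For each $\delta$ there is $\eta>0$ with this property. If $r$ is small and*
$$
|Q_{2r}\cap\mathcal D\cap\{\pm\log\rho>\lambda\}|<\eta r^{d+2},
$$
*then, for small $h$, we have $\pm\log\rho_k(y)\le\lambda+3\delta$ whenever $(t_k,y)\in Q_r$ and $y\in\overline{\Omega_k}$.*

Indeed, the discrete level set at $\lambda+\delta$ satisfies the hypothesis of Lemma 5.2 for small $h$, in every backward cylinder of radius $r$ with vertex in $Q_r$.

**The viscosity inequalities.** Take $0<c_-<f(\rho_*(x))$ and $c_+>f(\rho^*(x))$. By $(\ast)$, we have $c_-\le f(\rho_k)\le c_+$ on $\overline{\Omega_k}$ in a fixed neighbourhood of $(T(x),x)$, for small $h$.

The first argument in Lemma 5.1 is local. It shows that $T$ is $1/c_-$-Lipschitz near $x$. Tracing $x$ backwards through nearest points, with steps of length at most $c_+h$, gives
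$$
\min_{\overline B_r(x)}T\le T(x)-r/c_+\qquad\text{for small }r .
$$
So a $C^1$ function touching $T$ from above at $x$ has gradient at most $1/c_-$ in norm. One touching from below has gradient at least $1/c_+$ in norm. This proves (1.4).

**Continuity at points of differentiability.** Let $T$ be differentiable at $x$. The last display shows that $\nabla T(x)\ne0$. Put $H=\{y:y\cdot\nabla T(x)<0\}$ and rescale:
$$
(\theta_r,\rho_r,J_r)(s,y)=(\theta,\rho,rJ)\bigl(T(x)+r^2s,\ x+ry\bigr).
$$
Then $\partial_s(\theta_r\rho_r)=\operatorname{div}J_r$. As $r\to0$, the function $\theta_r$ eventually equals $1_H$ on each compact set that misses $\mathbb R\times\partial H$.

Apply (3.1) with the sign $+$, $e^\lambda=\alpha/4$ and $\delta=1$. Here $R=0$, and in the limit $h\to0$ we get
$$
\iint_{Q_r}|J|^2\le Cr^d\qquad\text{for small }r .
$$
Thus $J_r$ is bounded in $L^2_{\rm loc}(\mathbb R^{1+d})$. By interior estimates for the heat equation, $\rho_r$ converges along a sequence, locally uniformly in $\mathbb R\times H$. The limit $\rho_\infty$ is bounded and satisfies
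$$
\partial_s(1_H\rho_\infty)=\operatorname{div}(1_H\nabla\rho_\infty)\quad\text{in }\mathbb R^{1+d}.
$$
Its even reflection across $\partial H$ is a bounded solution of the heat equation on $\mathbb R^{1+d}$. By Liouville's theorem it is a constant $\kappa$.

For every $\delta>0$, the hypothesis of $(\ast)$ therefore holds at some small radius, for both signs, with $\lambda=\pm\log\kappa+\delta$. Hence $\log\rho_*(x)$ and $\log\rho^*(x)$ are both within $4\delta$ of $\log\kappa$. So $\rho_*(x)=\rho^*(x)$, and the two bounds above give $f(\kappa)|\nabla T(x)|=1$. Rademacher's theorem completes the proof. ∎

## Appendix A. Two consequences of the cone condition

Both facts are classical for John domains. We include the short proofs.

**Lemma A.1.** *Let $\Omega$ satisfy $\mathsf C(\sigma,r_0)$. There are $C,\gamma>0$, depending only on $d$ and $\sigma$, such that the following hold.*

*(a) For Lipschitz $g\ge0$ supported in a ball of radius $r_0$,*
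$$
|\Omega\cap\{g\ge1\}|^{1-1/d}\le C\int_\Omega\bigl(|\nabla g|+g/r_0\bigr).
$$

*(b) For every ball $B_r$ with $r\le r_0$ and every $\tau>0$,*
$$
|B_r\cap\{\operatorname{dist}(\cdot,\partial\Omega)\le\tau\}|\le Cr^d(\tau/r)^\gamma .
$$

*Proof.* (a) Let $x\in\Omega$, and let $\bar g(s)$ be the mean of $g$ over $B_{\sigma s}(w(s))\subset\Omega\cap B_{2s}(x)$. Then $|\bar g'(s)|$ is at most twice the mean of $|\nabla g|$ over that ball. Integrating in $s$ and estimating $\bar g(r_0)$ gives
$$
g(x)\le C\int_{\Omega\cap B_{2r_0}(x)}\frac{|\nabla g(y)|+g(y)/r_0}{|x-y|^{d-1}}\,dy .
$$
Integrate over $O=\Omega\cap\{g\ge1\}$ and use $\int_O|x-y|^{1-d}\,dx\le C|O|^{1/d}$.

(b) Every ball of radius $\varrho\le r_0$ centred on $\partial\Omega$ contains a ball in $\Omega$ of radius $\sigma\varrho/2$. So there is an integer $n=n(d,\sigma)$ with this property: when a cube of side at most $2r_0$ is divided into $n^d$ equal cubes, the concentric triple of one of them misses $\partial\Omega$.

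Start with a cube of side $2r$ around $B_r$. Subdivide repeatedly, discarding one such cube from each remaining cube, as long as the new side length exceeds $\tau$. The discarded cubes miss the $\tau$-neighbourhood of $\partial\Omega$. After $j$ steps the remaining volume is $(2r)^d(1-n^{-d})^j$, which gives the claim. ∎
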